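\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathcal K}
\newcommand{\Hil}{\mathcal H}
\newcommand{\nd}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Nuclear dimension of extensions by reflection]{A reflection argument for the nuclear dimension of extensions of $C(X)$ by the compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Gardner and Tikuisis that every extension of $C(X)$ by the compact operators has nuclear dimension $\dim X$. One explicit reflection takes the place of the uniqueness and absorption theorems used before.
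\end{abstract}

\maketitle

The nuclear dimension of Winter and Zacharias (\cite{WZ}) carries covering dimension over to C*-algebras. It counts the colours needed in a completely positive approximation when the upward maps are required to preserve orthogonality on each colour.

For an extension, the general estimate \cite[Proposition 2.9]{WZ} uses separate colours for the ideal and for the quotient. Brake and Winter found that a colour can be shared in the case of the Toeplitz algebra, which therefore has nuclear dimension one (\cite{BW}). Gardner and Tikuisis then passed from the circle to an arbitrary compact metrizable space (\cite{GT}). The purpose of this note is to give a simpler proof of their result.

\begin{thmA}[Gardner--Tikuisis]
If $X$ is a nonempty compact metrizable space and
\[ 0\to\K\to E\xrightarrow{\ \pi\ } C(X)\to0 \]
is an exact sequence of C*-algebras, then $\nd E=\dim X$.
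\end{thmA}

The argument in \cite{GT} is written for unital essential extensions. Neither assumption is made here.

We keep the outline of \cite{BW,GT}. A quasicentral approximate unit cuts each element of $E$ into an inner, a middle and an outer piece. The inner piece has finite rank and is orthogonal to the outer piece, so it can borrow one of the outer piece's $\dim X+1$ colours. The difficulty is the middle piece, which is an approximately order zero map from $C(X)$ to a matrix algebra. In \cite{GT} this map is diagonalized and then cut along a Borel partition of $X$. That step uses Lin's uniqueness theorem (\cite{Lin}), and the theorem's tracial hypothesis is arranged by means of Brown--Douglas--Fillmore absorption (\cite{BDF}) and a specially built approximate unit.

Our observation is that the middle piece does not have to be diagonalized on its own. We remove from the outer region a finite-dimensional subspace on which $E$ acts approximately by evaluations at points $t_1,\dots,t_m$. The middle piece and these evaluations are together modelled by the matrix $\diag(f,f(t_1),\dots,f(t_m))$, $f\in C(X)$. A reflection built from a partition of unity almost commutes with this matrix and moves the first coordinate into the span of the others. After the reflection, the one coordinate that is not a point evaluation lies in the subspace we removed. That subspace is finite-dimensional and orthogonal to the rest of the outer region, so this coordinate can be added to the inner piece. The proof uses no $K$-theory, traces, uniqueness theorems or absorption theorems, and any quasicentral approximate unit will do.

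The three-piece decomposition, the shared colour, and the idea of attaching parts of the middle piece to outer pieces of one colour all come from \cite{BW,GT}. Point evaluations appear in \cite{GT} in the form of an absorbed trivial extension. The reflection comes from the Naimark dilation of a partition of unity, and adding point evaluations in order to move a map by a unitary is a familiar device in classification theory (see \cite{Dadarlat}, for instance). A related transport of boundary pieces to distant places occurs in the work of Guo, Li, Zhang and Zhu on uniform Roe algebras (\cite{GLZZ}).

The Brake--Winter method has been applied to other ideals and quotients in \cite{Easo,Evington,ENSW}, each time through a classification theorem for maps. Recently Evington, Faurot and Schafhauser gave a common framework based on Szab\'o's $KK$-uniqueness theorem (\cite{EFS}). It covers many more extensions than we do, and it recovers the theorem of \cite{GT} under restrictions on $X$, for example when $X$ is connected and locally connected.

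Section \ref{sec:prelim} fixes notation and restates the upper bound in terms of partitions of unity. The reflection is defined in Section \ref{sec:reflect}, and the matrices on which it acts are placed in the sequence algebra of $E$ in Section \ref{sec:quasi}. Section \ref{sec:proof} combines the two to prove Theorem A.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[{\cite[Definition 2.1]{WZ}}]
A completely positive contractive (cpc) map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements. A C*-algebra $A$ satisfies $\nd A\le d$ if $\mathrm{id}_A$ is a point-norm limit of maps $\sum_{i=0}^d\phi^{(i)}\circ\psi^{(i)}$, where $\psi^{(i)}\colon A\to F^{(i)}$ is cpc, $F^{(i)}$ is a finite-dimensional C*-algebra, and $\phi^{(i)}\colon F^{(i)}\to A$ is cpc of order zero. We call the indices $i$ \emph{colours}.
\end{definition}

We use the following standard facts.
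\begin{itemize}
\item Nuclear dimension does not increase on passing to ideals or quotients, it vanishes on AF algebras, and $\nd C(X)=\dim X$ (\cite[2.2--2.5]{WZ}).
\item If $\dim X\le d$, then every open cover of $X$ has a finite open refinement whose members can be given colours $0,\dots,d$ so that distinct members of the same colour are disjoint (\cite[Proposition 1.5]{KW}).
\item Finitely many pairwise orthogonal positive contractions in a quotient C*-algebra lift to pairwise orthogonal positive contractions (\cite[Remark 2.4]{KW}).
\item An ideal in a separable C*-algebra has an approximate unit $(h_n)$ of positive contractions which is \emph{quasicentral}, that is, $\|[h_n,x]\|\to0$ for all $x$ in the algebra (\cite[Theorem 1]{Arveson}).
\end{itemize}

Until Section \ref{sec:proof}, $E$ is a unital extension as in Theorem A, with $\K=\K(\Hil)$ and $\Hil$ separable and infinite-dimensional. We fix a metric on $X$. The action of $\K$ on $\Hil$ extends uniquely to a unital representation of $E$, which need not be faithful. The elements of $E$ that act compactly form an ideal $I\supseteq\K$. Hence
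\[ I=\{x\in E:\pi(x)|_Y=0\} \]
for some nonempty closed set $Y\subseteq X$, and $E/I=C(Y)$ embeds unitally in the Calkin algebra. For an essential extension, $I=\K$ and $Y=X$.

Write $E_\infty=\ell^\infty(E)/c_0(E)$, and regard $E\subseteq E_\infty$ as the constant sequences. A projection in $E_\infty$ is \emph{termwise finite} if it is represented by a sequence of projections in $\K$.

\begin{lemma}\label{lem:criterion}
Let $d\ge1$. Suppose that for every finite set $\mathcal F\subseteq E$ of self-adjoint contractions and every $\delta>0$ there are characters $\chi_1,\dots,\chi_N$ of $E$, a termwise finite projection $p\in E_\infty$, and positive contractions $w,z^{(i)}_j\in E_\infty$ $(0\le i\le d,\ 1\le j\le N)$ such that
\begin{enumerate}
\item $z^{(i)}_jz^{(i)}_l=0$ for all $i$ and all $j\ne l$;
\item $pw=w$, and $pz^{(1)}_j=0$ for all $j$;
\item $\|x-xw-\sum_{i,j}\chi_j(x)z^{(i)}_j\|<\delta$ for $x\in\mathcal F$.
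\end{enumerate}
Then $\nd E\le d$.
\end{lemma}

\begin{proof}
Lift $p$ to a sequence $\hat p$ of projections in $\K$, and lift $w$ to a positive contraction in $\hat p\,\ell^\infty(E)\hat p$. For each $i$, lift the $z^{(i)}_j$ to pairwise orthogonal positive contractions, doing so in $(1-\hat p)\ell^\infty(E)(1-\hat p)$ when $i=1$. Taking a late enough term of these sequences, we may assume that (i)--(iii) hold with $p\in\K$ and $w,z^{(i)}_j\in E$.

Define $\psi^{(i)}\colon E\to\mathbb C^N$ by $\psi^{(i)}(x)=(\chi_j(x))_j$, and $\phi^{(i)}\colon\mathbb C^N\to E$ by $\phi^{(i)}((\lambda_j)_j)=\sum_j\lambda_jz^{(i)}_j$. By (i), each $\phi^{(i)}$ is cpc of order zero. To colour $1$ add the matrix algebra $pEp$, with downward map $x\mapsto w^{1/2}xw^{1/2}$ and with the inclusion as upward map. By (ii), the enlarged upward map is still cpc of order zero. The total composition is
\[ x\mapsto w^{1/2}xw^{1/2}+\sum_{i,j}\chi_j(x)z^{(i)}_j, \]
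and on $x\in\mathcal F$ its error is at most $\delta+\|[w^{1/2},x]\|$. Comparing (iii) with its adjoint gives $\|[w,x]\|<2\delta$. Since the square root is a uniform limit of polynomials on $[0,1]$, the error tends to $0$ with $\delta$, uniformly in the contractions $w$ and $x$.
\end{proof}

\section{Reflecting point evaluations}\label{sec:reflect}

We number the standard basis $\xi_0,\dots,\xi_m$ of $\mathbb C^{m+1}$, and the matrix units $e_{ij}$ of $M_{m+1}$, starting from $0$.

\begin{lemma}\label{lem:reflect}
Let $v_1,\dots,v_m\in C(Y)_+$ satisfy $\sum_jv_j^2=1$. There are pairwise orthogonal projections $P_0,\dots,P_m\in C(Y,M_{m+1})$ with sum $1$ such that:
\begin{enumerate}
\item $e_{00}P_0=0$, and for $j\ge1$ we have $e_{00}P_j(t)=0$ whenever $v_j(t)=0$.
\item If $f\in C(Y)$ and $\lambda_1,\dots,\lambda_m\in\mathbb C$ satisfy $|f(t)-\lambda_j|\le\eta$ whenever $v_j(t)\neq0$, then $D=\diag(f,\lambda_1,\dots,\lambda_m)$ satisfies
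\[ \Big\|\sum_{j=1}^m(D-\lambda_j)P_j\Big\|\le2\eta. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Set $v_0=0$, and consider the column vectors $v=\sum_jv_j\xi_j$ and $u=\xi_0-v$. Since $u^*u=2$, the matrix $R=1-uu^*$ is a self-adjoint unitary. It is the reflection that exchanges $\xi_0$ and $v$. Put
\[ P_j=Re_{jj}R,\qquad j=0,\dots,m. \]
As $R_{0j}=v_j$, we have $e_{00}P_j=v_je_{0j}R$, which gives (i).

For (ii), note that
\[ \sum_{j=1}^m(D-\lambda_j)P_j=(D-RDR)(1-P_0), \]
so it is enough to show that $\|[D(t),R(t)]\|\le2\eta$ for each $t\in Y$. Both matrices are reduced by the span $L$ of $\xi_0$ and those $\xi_j$ with $v_j(t)\ne0$. On $L^\perp$, $R(t)$ is the identity. On $L$, $D(t)$ is within $\eta$ of the scalar $f(t)$. The estimate follows.
\end{proof}

\section{Quasicentral approximate units with point evaluations}\label{sec:quasi}

Fix $t_1,\dots,t_m\in Y$. For $x\in E$, write $\chi_j(x)=\pi(x)(t_j)$ and
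\[ D_x=\diag\big(\pi(x)|_Y,\chi_1(x),\dots,\chi_m(x)\big)\in C(Y,M_{m+1}). \]
The next lemma is the Brake--Winter decomposition into inner, middle and outer pieces $a$, $\beta(1)$ and $c$, with point evaluations added to the middle piece. Part (v) says that the added coordinates lie under the same projection as the inner piece.

\begin{lemma}\label{lem:decomp}
There are a termwise finite projection $p\in E_\infty$, positive elements $a,c\in E_\infty$, and a positive linear contraction $\beta\colon C(Y,M_{m+1})\to E_\infty$ such that, for $x\in E$ and $F,G\in C(Y,M_{m+1})$:
\begin{enumerate}
\item $a+\beta(1)+c=1$, $pa=a$ and $pc=0$;
\item $c$ commutes with $E$, and $c\K=0$;
\item $x\beta(F)=\beta(D_xF)$;
\item if $FG=0$, then $\beta(F)\beta(G)=0$;
\item if $e_{00}F=0$, then $p\beta(F)=\beta(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a quasicentral approximate unit $(h_n)$ for $\K$ in $E$, and replace $h_n$ by $(h_n-\frac1n)_+$ so that it has finite rank. Its class $h\in E_\infty$ commutes with $E$ and acts as a unit on $\K$. Put
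\[ a_0=(2h-1)_+,\qquad b=1-|2h-1|,\qquad c_0=(1-2h)_+. \]
These positive elements commute with $E$ and have sum $1$. Both $b^{1/2}$ and $c_0$ annihilate $\K$, because the functions defining them vanish at $1$. In fact $b^{1/2}$ annihilates $I$. Indeed, $b^{1/2}$ is represented by a sequence in $\K$, and an element of $I$ multiplies $\K$ in the same way as some compact operator does.

Next we find the point evaluations. Let $y_j\in E_+$ lift the function $\dist(\,\cdot\,,t_j)$. Since $t_j\in Y$, the image of $y_j$ in the Calkin algebra is not invertible. So for each $n$, the spectral subspace of $y_j$ in $\Hil$ for the interval $[0,\frac1n]$ is infinite-dimensional. Let $r_n\in\K$ be the range projection of $h_n$. We can then choose, one after another, partial isometries $s_{1,n},\dots,s_{m,n}\in\K$ with initial projection $r_n$ such that
\[ \|y_js_{j,n}\|\le\tfrac1n \]
and such that their ranges are orthogonal to each other and to $r_n\Hil$. Their classes $s_j\in E_\infty$ satisfy $y_js_j=0$ and $\K s_j=\K hs_j=0$. Now $Ey_j+\K$ is dense in $\ker\chi_j$, because $\dist(\,\cdot\,,t_j)$ generates the closed ideal of functions vanishing at $t_j$. Therefore
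\begin{equation}\label{eq:eigen}
 xs_j=\chi_j(x)s_j,\qquad x\in E.
\end{equation}

Let $q_n=\sum_js_{j,n}s_{j,n}^*$. By \eqref{eq:eigen} and its adjoint, the class $q$ of these projections commutes with $E$ and annihilates $\K$. Since $h_nq_n=0$, the element $(1-2h_n)_+-q_n$ is positive and orthogonal to $(2h_n-1)_++q_n$. Let $p_n\in\K$ be the range projection of $(2h_n-1)_++q_n$, let $p$ be the class of $(p_n)$, and put
\[ a=a_0+\sum_{j=1}^ms_j(1-b)s_j^*,\qquad c=c_0-q. \]
Then $a,c\ge0$, $ps_j=s_j$, $pa=a$ and $pc=0$, and (ii) holds.

Finally, consider the row
\[ T=(b^{1/2},\ s_1b^{1/2},\ \dots,\ s_mb^{1/2}). \]
The choice of the $s_j$ and \eqref{eq:eigen} give
\begin{equation}\label{eq:T}
 T^*T=\diag(b,\dots,b),\qquad xT=T\diag(x,\chi_1(x),\dots,\chi_m(x))\quad(x\in E).
\end{equation}
For $F\in C(Y,M_{m+1})=M_{m+1}(E/I)$, choose a lift $\tilde F\in M_{m+1}(E)$ and define
\[ \beta(F)=T\tilde FT^*. \]
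This does not depend on the lift, because $b^{1/2}I=0$. The map $\beta$ is linear and positive, and it is contractive because $\|T\|\le1$. We have $\beta(1)=b+\sum_js_jbs_j^*$, so $a+\beta(1)+c=a_0+b+c_0=1$, which completes (i). The second identity in \eqref{eq:T} gives (iii). The first gives
\[ \beta(F)\beta(G)=T\diag(b,\dots,b)\tilde F\tilde GT^*, \]
and this vanishes when $\tilde F\tilde G\in M_{m+1}(I)$, which is (iv). For (v), choose $\tilde F$ with row $0$ equal to zero and use $ps_j=s_j$.
\end{proof}

For $f\in C(X)$ we write $cf$ for $cx$, where $x\in E$ is any lift of $f$. By (ii), this is well defined, and $f\mapsto cf$ is a positive linear contraction with $(cf)(cg)=0$ whenever $fg=0$.

\section{Proof of the theorem}\label{sec:proof}

We repeat the statement. The extension is no longer assumed to be unital.

\begin{thmA}
If $X$ is a nonempty compact metrizable space and
\[ 0\to\K\to E\xrightarrow{\ \pi\ } C(X)\to0 \]
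is an exact sequence of C*-algebras, then $\nd E=\dim X$.
\end{thmA}

\begin{proof}
Let $d=\dim X$. Since $C(X)$ is a quotient of $E$, we have $\nd E\ge d$. For the reverse inequality we may assume that $d<\infty$. We may also assume that $E$ is unital: otherwise $E$ is an ideal in its unitization, which is an extension of $C(X\sqcup\{*\})$ by $\K$, and $\dim(X\sqcup\{*\})=d$.

If $d=0$ then $E$ is AF. This is a special case of \cite{Brown}, with the following direct proof. Let $g_1,\dots,g_N$ be the indicator functions of a clopen partition of $X$, and let $y$ be a self-adjoint lift of $\sum_jjg_j$. Since $\prod_j(y-j)\in\K$, the spectrum of $y$ is countable. Cutting the spectrum at a gap in each interval $(j,j+1)$ gives projections $q_j\in E$ that lift the $g_j$ and have sum $1$. The algebra $\K+\mathrm{span}\{q_j\}$ is AF, because $\K$ has an increasing approximate unit of projections commuting with the $q_j$. For a fine enough partition, this algebra approximately contains any given finite subset of $E$.

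Now let $d\ge1$. Given a finite set $\mathcal F\subseteq E$ of self-adjoint contractions and $\delta>0$, we verify the hypothesis of Lemma \ref{lem:criterion}. Put $\eta=\delta/4$.

Cover $X$ by nonempty open sets $U_1,\dots,U_N$ on each of which every function in $\pi(\mathcal F)$ varies by at most $\eta$, coloured by $0,\dots,d$ so that distinct sets of the same colour are disjoint. Number them so that those meeting $Y$ are $U_1,\dots,U_m$. Choose points $t_j\in U_j$, with $t_j\in Y$ for $j\le m$, and put $\chi_j(x)=\pi(x)(t_j)$.

We need two partitions of unity. The first, $(g_j)_{j=1}^N$, is any one with $\supp g_j\subseteq U_j$. Set $g_j^{(i)}=g_j$ if $U_j$ has colour $i$, and $g^{(i)}_j=0$ otherwise. For the second, delete the closed set $\bigcup_l\supp g_l^{(0)}$ from each $U_j$ whose colour is not $0$. The result is still an open cover of $X$, and we take a partition of unity $(v_j^2)_{j=1}^N$ subordinate to it, with $v_j\ge0$. Then $v_j$ vanishes outside $U_j$, and
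\begin{equation}\label{eq:two}
 g^{(0)}_lv_j=0\qquad\text{for }j\ne l.
\end{equation}
On $Y$ we have $\sum_{j=1}^mv_j^2=1$. Apply Lemma \ref{lem:reflect} to $v_1|_Y,\dots,v_m|_Y$ to get $P_0,\dots,P_m$, and set $P_j=0$ for $m<j\le N$. Apply Lemma \ref{lem:decomp} to $t_1,\dots,t_m$ to get $p$, $a$, $c$ and $\beta$. For $j=1,\dots,N$, define
\begin{equation}\label{eq:pieces}
 w=a+\beta(P_0),\qquad z^{(0)}_j=\beta(P_j)+cg^{(0)}_j,\qquad z^{(i)}_j=cg^{(i)}_j\quad(1\le i\le d).
\end{equation}
These elements are positive and their sum is $a+\beta(1)+c=1$, so they are contractions. It remains to check the three conditions of Lemma \ref{lem:criterion}.

(i) Let $j\neq l$ be in $\{1,\dots,N\}$. We have $(cg^{(i)}_l)(cg^{(i)}_j)=0$ for every $i$, and $\beta(P_l)\beta(P_j)=0$ by Lemma \ref{lem:decomp}(iv). For the cross terms in colour $0$, let $y\in E$ lift $g^{(0)}_l$. By \eqref{eq:two} and Lemma \ref{lem:reflect}(i),
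\[ e_{00}D_yP_j=g^{(0)}_l|_Y\,e_{00}P_j=0. \]
Hence parts (iii), (v) and (i) of Lemma \ref{lem:decomp} give
\[ (cg^{(0)}_l)\beta(P_j)=c\beta(D_yP_j)=cp\beta(D_yP_j)=0. \]
The other cross term vanishes on exchanging $j$ and $l$ and taking adjoints.

(ii) Since $e_{00}P_0=0$, Lemma \ref{lem:decomp}(v) gives $p\beta(P_0)=\beta(P_0)$, so $pw=w$. Since $pc=0$, we have $pz^{(1)}_j=0$.

(iii) Let $x\in\mathcal F$. As the elements in \eqref{eq:pieces} have sum $1$, parts (ii) and (iii) of Lemma \ref{lem:decomp} give
\begin{align*}
 x-xw-\sum_{i,j}\chi_j(x)z^{(i)}_j
 &=\sum_{i,j}\big(x-\chi_j(x)\big)z^{(i)}_j\\
 &=\beta\Big(\sum_{j=1}^m\big(D_x-\chi_j(x)\big)P_j\Big)+c\sum_{j=1}^N\big(\pi(x)-\chi_j(x)\big)g_j.
\end{align*}
On $U_j$ we have $|\pi(x)-\chi_j(x)|\le\eta$. So the first term has norm at most $2\eta$ by Lemma \ref{lem:reflect}(ii), and the second has norm at most $\eta$. The total is at most $3\eta<\delta$.

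Lemma \ref{lem:criterion} now gives $\nd E\le d$.
\end{proof}

\end{document}
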